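# Strongly Elliptic and Self-Adjoint Boundary Conditions for Euclidean Quantum Gravity with Fixed Boundary Metric

Claude

*Autonomous unpublished manuscript*

**Abstract.** The usual gauge-invariant boundary conditions for one-loop Euclidean quantum gravity with fixed boundary metric are not strongly elliptic, and they couple the conformal factor to the other modes. We remove both defects by gauging also the diffeomorphisms which move the boundary along its normal. The resulting conditions are local and gauge-invariant, and they are strongly elliptic if and only if the Brown–York tensor is definite. In that case the heat trace has a complete local expansion. If the Brown–York tensor is positive, as it is for every strictly convex boundary, the operator is self-adjoint for a positive inner product, and the one-loop amplitude reduces to transverse-traceless tensors and transverse ghosts. The one-loop divergence is evaluated on Einstein four-manifolds with totally umbilic boundary. On the four-ball, $\zeta(0)=-241/90$.

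## 1. Introduction

The semiclassical approximation assigns to a solution of the Einstein equations a Gaussian integral over its perturbations. For the wave function of the universe, or for a black hole in a cavity, the manifold has a boundary whose metric is prescribed, and three questions arise. Can the boundary conditions be gauge-invariant and still lead to heat-kernel asymptotics? Is the spectrum real, with a complete orthonormal set of eigenfunctions? Can the conformal factor, whose action has the wrong sign, be treated separately?

The usual scheme [1] imposes on the metric perturbation $h$, the de Donder functional $\Phi$ and the ghost $\xi$ the boundary conditions

$$h_{ij}=0,\qquad \Phi_a(h)=0,\qquad \xi_a=0. \tag{1.1}$$

Avramidi and Esposito [2] proved that this problem is not strongly elliptic. Esposito's review [3] concluded that local, completely gauge-invariant conditions are incompatible with a good elliptic theory. It listed three ways out: regularize the singular problem, give up part of the gauge invariance, or turn to non-local operators. Marolf and Santos [4] later found that (1.1) leads to complex eigenvalues and obstructs the Gibbons–Hawking–Perry rotation [5] of the conformal factor.

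Regularization has been carried out on the four-ball, where $\zeta(0)=-241/90$ was obtained in Ref. [6] and $\zeta(0)=142/45$ in Ref. [7]. Ellipticity can instead be restored by prescribing different data: the extrinsic curvature [8], or the conformal class and mean curvature [9,10]. The latter choice again couples the conformal factor and gives complex eigenvalues [4]. For fixed boundary metric, Anderson [9] and Witten [10] used auxiliary elliptic conditions with $h_{ij}$ proportional to a definite tensor. These yield a Fredholm property under a convexity assumption, but the existence of a propagator was left open in Ref. [10].

We answer all three questions affirmatively, with the boundary metric fixed, whenever the Brown–York tensor is positive. The idea of letting the boundary move has several precedents:

- It underlies the brane-bending mode [11] and the Lorentzian Dirichlet problem of An and Anderson [12].
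- Gregory and Ross [13] used it for spherically symmetric transverse-traceless modes of a Schwarzschild black hole.
- The closest work is that of Ennoura [14], where an auxiliary wall in the Pedersen metric carries the conditions (3.1a)–(3.1c) and (3.2) below. There the whole divergence of the trace-free perturbation vanishes at the wall, one of the two ghost determinants is of Dirichlet type, and the problem is not self-adjoint.

Our new ingredients are the condition (3.1d) and a boundary term in the inner product. They lead to a gauge-invariant spectral theory on general Einstein backgrounds.

Section 2 fixes the notation, and section 3 establishes gauge invariance and strong ellipticity. Section 4 deals with self-adjointness and heat-kernel asymptotics, section 5 with the conformal factor, and section 6 with the one-loop divergence. Open problems are described in section 7.

## 2. Operators on metric and ghost perturbations

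Let $(M,g)$ be a smooth, compact, connected Riemannian manifold of dimension $m=n+1\geq3$, with $R_{ab}=\kappa g_{ab}$ and non-empty boundary $\Sigma$. The cosmological constant is $\Lambda=(m-2)\kappa/2$. Indices $i,j$ are tangential to $\Sigma$, whose metric and connection are $\gamma$ and $D$. The unit normal $\nu$ points outwards. We set

$$K_{ij}=\nabla_i\nu_j,\qquad H=\gamma^{ij}K_{ij},\qquad \Pi_{ij}=H\gamma_{ij}-K_{ij},$$

so that $K=\gamma$ on the unit ball. The Brown–York tensor $\Pi$ has trace $(n-1)H$, and the Codazzi equation gives $D^j\Pi_{ij}=0$. We assume that $H$ vanishes nowhere, which is automatic if $\Pi$ is definite.

With $\bar h=h-\frac12g\,{\rm tr}\,h$, define

$$(L\xi)_{ab}=\nabla_a\xi_b+\nabla_b\xi_a,\qquad \Phi(h)={\rm div}\,\bar h.$$

The operators on symmetric tensors, one-forms and functions are

$$(Ph)_{ab}=-\nabla^2h_{ab}-2R_{acbd}h^{cd},\qquad F=-\nabla^2-\kappa,\qquad S=-\nabla^2-2\kappa .$$

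Each is a Lichnerowicz Laplacian minus $2\kappa$. On an Einstein manifold one has the standard identities [15]

$$\begin{gathered}\Phi L=-F,\qquad PL=LF,\qquad \Phi P=F\Phi,\\ P(ug)=(Su)g,\qquad {\rm tr}\,P=S\,{\rm tr},\qquad Fd=dS,\qquad {\rm div}\,F=S\,{\rm div}.\end{gathered} \tag{2.1}$$

The linearization of ${\cal G}={\rm Ric}-\frac12Rg+\Lambda g$ is

$$2{\cal G}'(h)=\overline{Ph+L\Phi(h)}. \tag{2.2}$$

If $\Phi_i=0$ on $\Sigma$, then ${\rm div}\,\Phi=\nabla_\nu\Phi_\nu+H\Phi_\nu$ there, and hence

$$2{\cal G}'(h)_{\nu\nu}=(\overline{Ph})_{\nu\nu}+{\rm div}\,\Phi-2H\Phi_\nu . \tag{2.3}$$

For a symmetric tensor $\psi$ we write $a=\psi_{\nu\nu}$, $b_i=\psi_{\nu i}$, $c_{ij}=\psi_{ij}$ on $\Sigma$. The corresponding components of $\nabla_\nu\psi$ are $\dot a,\dot b_i,\dot c_{ij}$. Then

$$({\rm div}\,\psi)_\nu=\dot a+D^ib_i+Ha-K^{ij}c_{ij}, \tag{2.4}$$

$$({\rm div}\,\psi)_i=\dot b_i+D^jc_{ij}+Hb_i+K_i{}^jb_j. \tag{2.5}$$

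To define strong ellipticity [16,17], freeze the coefficients at a point of $\Sigma$ and keep the leading part of the operator and of each boundary condition. For a boundary covector $k$ and $\lambda\in\mathbb C\setminus(0,\infty)$, not both zero, the decaying solutions on the half-space $r\leq0$ are

$$h=h_0\,e^{ik\cdot x+\mu r},\qquad \mu=(|k|^2-\lambda)^{1/2},\qquad {\rm Re}\,\mu>0. \tag{2.6}$$

The problem is *strongly elliptic* if there are as many conditions as components and they always force $h_0=0$.

## 3. Gauge-invariant boundary conditions with a movable boundary

The failure of (1.1) does not depend on the gauge [9,10]. In the half-space model with $\lambda=0$ and $k\neq0$, take any gauge functional, local or not, for which the Dirichlet ghost problem is uniquely solvable. Solve $\Phi(L\xi)=0$ with boundary value $e^{ik\cdot x}\nu$. Then $h=L\xi$ is a non-zero decaying solution with $h_{ij}=0$ and $\Phi(h)=0$. We therefore include these normal displacements in the gauge group.

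Write $h=\psi+ug$ with $\psi$ trace-free. We impose on $\Sigma$

$$u=0, \tag{3.1a}$$

$$\psi_{ij}=2fK_{ij}\quad\text{for some function }f, \tag{3.1b}$$

$$({\rm div}\,\psi)_i=0, \tag{3.1c}$$

$${\rm div}\,{\rm div}\,\psi=0. \tag{3.1d}$$

Both ghost and antighost obey the relative boundary conditions

$$\xi_i=0,\qquad {\rm div}\,\xi=0. \tag{3.2}$$

Since $\psi$ is trace-free, (3.1b) gives $a=-2Hf$. Thus $f$ is determined by $\psi$, and (3.1) consists of $m(m+1)/2$ local conditions. None of them mixes $u$ with $\psi$.

The boundary metric is still fixed. If $\eta$ is any extension of $f\nu$, then

$$\widehat h=h-L\eta \tag{3.3}$$

has $\widehat h_{ij}=0$, so $f$ only records a displacement of the boundary. Moreover, $(L\xi)_{ij}=2\xi_\nu K_{ij}$ whenever $\xi_i=0$. Hence (3.3) induces a bijection

$$\{h:\ h_{ij}\propto K_{ij}\}\big/\{L\xi:\ \xi_i=0\}\;\cong\;\{\widehat h:\ \widehat h_{ij}=0\}\big/\{L\xi:\ \xi|_\Sigma=0\}.$$

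As in Ref. [3], gauge invariance refers to fields expanded in eigenfunctions. Let ${\cal S}_P$ be the space of smooth $h$ such that every $P^jh$, $j\geq0$, satisfies (3.1). Define ${\cal S}_F$ in the same way from $F$ and (3.2).

**Theorem 1.** *The operator $L$ maps ${\cal S}_F$ into ${\cal S}_P$, and $\Phi$ maps ${\cal S}_P$ into ${\cal S}_F$. The conditions are therefore invariant under the linearized BRST transformations. The problem $(P,(3.1))$ is strongly elliptic if and only if $\Pi$ is definite at every point of $\Sigma$.*

*Proof.* We have $\Phi(h)={\rm div}\,\psi+(1-\frac m2)du$. If $u=Su=0$ on $\Sigma$, then $d u$ obeys (3.2). In that case (3.1c) and (3.1d) say exactly that $\Phi(h)$ obeys (3.2). Together with (2.1), this proves the assertion about $\Phi$.

For $h=L\xi$ with $\xi\in{\cal S}_F$, both $u=\frac2m{\rm div}\,\xi$ and $Su=\frac2m{\rm div}\,F\xi$ vanish on $\Sigma$. Condition (3.1b) holds with $f=\xi_\nu$, and $\Phi(h)=-F\xi$ obeys (3.2). Thus $h$ obeys (3.1), and so does $P^jh=LF^j\xi$.

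Now insert (2.6) into (3.1). The first three conditions give

$$u=0,\qquad c_{ij}=2fK_{ij},\qquad a=-2Hf,\qquad \mu b_i=-ik^jc_{ij}.$$

The last one becomes

$$0=\mu^2a+2i\mu\,k^ib_i-c(k,k)=\mu^2a+c(k,k)=2f\,\bigl[\lambda H-\Pi(k,k)\bigr].$$

A non-zero solution therefore exists precisely when

$$\lambda=\Pi(k,k)/H. \tag{3.4}$$

Strong ellipticity is thus equivalent to positivity of $\Pi/H$. Since ${\rm tr}\,\Pi=(n-1)H$, this is equivalent to definiteness of $\Pi$. ∎

The ghost problem is a standard self-adjoint, strongly elliptic mixed problem [17]. The solutions (3.4) have $\mu^2=K(k,k)/H$. For a strictly convex boundary they are surface states, of the kind sought in Ref. [3] from non-local conditions.

## 4. Self-adjointness and heat-kernel asymptotics

Condition (3.1d) is of second order, so the usual theorems on heat kernels do not apply directly. The Gauss equation converts it into an equation for $f$. Define

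$${\cal B}(\psi,f)={\cal B}_1\psi+2\Pi^{ij}D_iD_jf+Vf,$$

$${\cal B}_1\psi=H\dot a-K^{ij}\dot c_{ij}+2K^{ij}D_ib_j,\qquad V=2R^\Sigma_{ij}K^{ij}-2H^3-6HK_{ij}K^{ij}.$$

**Lemma.** *If $\psi$ is smooth, trace-free and obeys (3.1b) and (3.1c), then on $\Sigma$*

$$(P\psi)_{\nu\nu}+{\rm div}\,{\rm div}\,\psi={\cal B}(\psi,f). \tag{4.1}$$

*Proof.* The Gauss equation reads $2{\cal G}_{\nu\nu}=H^2-K_{ij}K^{ij}-R_\Sigma+2\Lambda$. Under the perturbation $\psi$,

$$K'_{ij}=\tfrac12\bigl(\dot c_{ij}-D_ib_j-D_jb_i-aK_{ij}+K_i{}^lc_{lj}+K_j{}^lc_{li}\bigr).$$

The last two terms cancel against the variation of $\gamma^{ij}$ in $H^2-K_{ij}K^{ij}$. This leaves

$$2{\cal G}'(\psi)_{\nu\nu}=\Pi^{ij}\bigl(\dot c_{ij}-2D_ib_j-aK_{ij}\bigr)-R'_\Sigma(c). \tag{4.2}$$

For $c=2fK$, the Codazzi equation gives

$$R'_\Sigma(c)=D^iD^jc_{ij}-D^2{\rm tr}\,c-R_\Sigma^{ij}c_{ij}=-2\Pi^{ij}D_iD_jf-2fR^\Sigma_{ij}K^{ij}.$$

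Equate (4.2) with (2.3), and express $\Phi_\nu$ by (2.4). Substituting $\gamma^{ij}\dot c_{ij}=-\dot a$ and $a=-2Hf$ yields (4.1). ∎

We now use the method familiar from Wentzell boundary conditions [18]. Let ${\cal H}$ be the space of pairs $X=(\psi,f)$, with $\psi$ a trace-free $L^2$ tensor on $M$ and $f\in L^2(\Sigma)$. Give it the Hermitian form which, on real fields, is

$$[X,\tilde X]=\int_M\psi^{ab}\tilde\psi_{ab}+4\int_\Sigma Hf\tilde f. \tag{4.3}$$

Define

$$AX=\Bigl(P\psi,\;-\frac{1}{2H}{\cal B}(\psi,f)\Bigr). \tag{4.4}$$

Its domain consists of the pairs in $W^{2,2}(M)\times W^{2,2}(\Sigma)$ which obey (3.1b) and (3.1c). It is dense in ${\cal H}$. From now on $S$ carries Dirichlet conditions and $F$ carries (3.2). The total heat trace is

$$\Theta(t)={\rm Tr}\,e^{-tA}+{\rm Tr}\,e^{-tS}-2\,{\rm Tr}\,e^{-tF}.$$

**Theorem 2.** *Let $\Pi$ be definite at every point of $\Sigma$.*

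*(a) $A$ has compact resolvent. Its eigenvectors are exactly the smooth solutions of $P\psi=\lambda\psi$ subject to (3.1b)–(3.1d).*

*(b) If $\Pi>0$, then (4.3) is positive and $A$ is self-adjoint and bounded below. Its spectrum is real, and its eigenvectors form an orthonormal basis.*

*(c) $e^{-tA}$ is of trace class for $t>0$. As $t\to0^+$,*

$$\Theta(t)\sim(4\pi t)^{-m/2}\sum_{j\geq0}t^{j/2}a_{j/2}, \tag{4.5}$$

*where the coefficients are integrals of local densities over $M$ and $\Sigma$. The first two are*

$$a_0=\frac{m(m-3)}2{\rm Vol}(M),\qquad a_{1/2}=\sqrt{4\pi}\int_\Sigma\Bigl[\det(\Pi^i{}_j/H)^{-1/2}-\frac{(m-3)(m-4)}8\Bigr]. \tag{4.6}$$

*Proof.* We first show that $A$ is symmetric for (4.3). For $X,\tilde X$ in the domain,

$$\tilde\psi^{ab}\nabla_\nu\psi_{ab}=-2\tilde f\,(H\dot a-K^{ij}\dot c_{ij})+2\tilde b^i\dot b_i .$$

In Green's formula the first term cancels the normal derivatives in ${\cal B}$. The second is evaluated by (2.5) and (3.1c). Integration by parts on $\Sigma$, using $D^j\Pi_{ij}=0$, then gives

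$$\begin{aligned}[AX,\tilde X]={}&\int_M\bigl(\nabla^c\psi^{ab}\nabla_c\tilde\psi_{ab}-2R_{acbd}\psi^{ab}\tilde\psi^{cd}\bigr)\\&+\int_\Sigma\Bigl(4\Pi^{ij}D_ifD_j\tilde f+4b^iD^j(\tilde fK_{ij})+4\tilde b^iD^j(fK_{ij})\\&\qquad\qquad+2(H\gamma^{ij}+K^{ij})b_i\tilde b_j-2Vf\tilde f\Bigr),\end{aligned}$$

which is symmetric.

To construct the resolvent, let $\lambda$ be large in a sector $|\arg\lambda|\geq\varepsilon>0$. We use the following facts about classical pseudo-differential operators with parameter on $\Sigma$, where $\lambda$ has weight two [19,20].

- The Dirichlet-to-Neumann operator of $P-\lambda$ belongs to this class. It has order one and leading symbol $\mu$ times the identity, and its full symbol is locally computable.
- An operator of order $q$ with invertible leading symbol is invertible for large $\lambda$, and its inverse has order $-q$. Each $\lambda$-derivative lowers the order by two.
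- For $q\geq0$, an operator of order $-q$ has $L^2$ norm $O(|\lambda|^{-q/2})$. If $q>n$, its trace has an expansion in the powers $(-\lambda)^{(n-q-j)/2}$, $j\geq0$, with local coefficients.

Let $P_0$ be $P$ on trace-free tensors with the self-adjoint mixed conditions

$$a=0,\qquad c_{ij}=0,\qquad \dot b_i+Hb_i+K_i{}^jb_j=0,$$

and put $R_0=(P_0-\lambda)^{-1}$. Let $E(\lambda)f$ be the solution of $(P-\lambda)\psi=0$ obeying (3.1b) and (3.1c) with given $f$.

By (2.5), the boundary value $b$ of $Ef$ solves an equation with leading symbol $\mu$, whose right-hand side is of order one in $f$. Hence $b$ is of order zero in $f$, and ${\cal B}_1E$ has order one. The operator

$$T(\lambda)f=-\frac1{2H}{\cal B}(Ef,f)-\lambda f$$

therefore has order two and leading symbol $\Pi(k,k)/H-\lambda$. It is invertible for large $\lambda$.

Set $C=(2H)^{-1}{\cal B}_1R_0$. The equation $(A-\lambda)(\psi,f)=(w,v)$ is equivalent to $\psi=R_0w+Ef$ and $Tf=v+Cw$. Thus

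$$(A-\lambda)^{-1}=\begin{pmatrix}R_0&0\\0&0\end{pmatrix}+\begin{pmatrix}E\\1\end{pmatrix}T^{-1}\begin{pmatrix}C&1\end{pmatrix}. \tag{4.7}$$

The operator $C$ is uniformly bounded in $L^2$, because $R_0:L^2\to W^{2,2}$ is. Symmetry of $A$, applied to $(E(\lambda)f,f)$ and $(R_0(\bar\lambda)w,0)$, gives $E(\lambda)=4C(\bar\lambda)^*H$. So $E$ is uniformly bounded too. The resolvent (4.7) is therefore compact, with norm $O(|\lambda|^{-1})$, and $-A$ generates a holomorphic semigroup.

Eigenvectors are smooth. Indeed, if both components lie in $W^{s,2}$ with $s\geq2$, the elliptic equation ${\cal B}=-2H\lambda f$ gives $f\in W^{s+1/2,2}$. Regularity for the mixed problem then gives $\psi\in W^{s+1,2}$, and the argument can be iterated. For a solution of $P\psi=\lambda\psi$ one has $(P\psi)_{\nu\nu}=-2H\lambda f$. By (4.1), the equation ${\cal B}=-2H\lambda f$ is then equivalent to (3.1d). This proves (a).

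If $\Pi>0$, then $H>0$. The operator $A$ is symmetric in a Hilbert space and its resolvent set contains a half-line $(-\infty,\lambda_0]$. This proves (b).

For (c), note that

$$\partial_\lambda E=R_0E,\qquad \partial_\lambda C=CR_0,\qquad \partial_\lambda T=-(1+CE).$$

Differentiate (4.7) $N-1$ times, with $N-1>3m/2$. In every term of the Leibniz expansion, one of the three factors is differentiated more than $m/2$ times and is therefore of trace class. Cyclicity of the trace gives

$${\rm Tr}(A-\lambda)^{-N}-{\rm Tr}(P_0-\lambda)^{-N}=-\frac{1}{(N-1)!}{\rm Tr}\,\partial_\lambda^{N-1}\bigl(T^{-1}\partial_\lambda T\bigr). \tag{4.8}$$

The operator on the right has order $-2N$, so its trace has a local expansion in pure powers.

Write $e^{-tA}$ as a Cauchy integral and integrate by parts $N-1$ times. The trace norms grow at most polynomially in $\lambda$, so $e^{-tA}$ is of trace class. Equation (4.8) shows that ${\rm Tr}\,e^{-tA}-{\rm Tr}\,e^{-tP_0}$ has a local expansion in the powers $t^{(j-n)/2}$. Its leading term is

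$$\int_\Sigma\int\frac{d^nk}{(2\pi)^n}\,e^{-t\Pi(k,k)/H}=(4\pi t)^{-n/2}\int_\Sigma\det(\Pi/H)^{-1/2}.$$

The operators $P_0,S,F$ have the standard expansions [17]. Each Robin component contributes $\frac14$, and each Dirichlet component $-\frac14$, to the density of $(4\pi t)^{-n/2}$. Their total is

$$\tfrac14\Bigl[n-\tfrac12n(n+1)-1-2(1-n)\Bigr]=-\tfrac18(n-2)(n-3),$$

which gives (4.6). ∎

## 5. The conformal factor and the one-loop amplitude

It remains to show that $A$ and $S$ are the operators in the gravitational action. For perturbations which fix the boundary metric, the quadratic part of the Einstein–Hilbert action with its Gibbons–Hawking–York term is

$$I_2(\widehat h)=\frac1{32\pi G}\int_M{\cal G}'(\widehat h)^{ab}\,\widehat h_{ab}.$$

**Theorem 3.** *Let $h=\psi+ug$ be real and smooth and obey (3.1). Put $X=(\psi,f)$ and define $\widehat h$ by (3.3). Then*

$$64\pi G\,I_2(\widehat h)+2\int_M|\Phi(h)|^2=[AX,X]-\frac{m(m-2)}2\int_Mu\,Su. \tag{5.1}$$

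*If $\Pi>0$, let $A_{TT}$ and $F_T$ be the restrictions of $A$ and $F$ to the closed spans of their divergence-free eigenvectors. Then, for every $t>0$,*

$$\Theta(t)={\rm Tr}\,e^{-tA_{TT}}-{\rm Tr}\,e^{-tF_T}. \tag{5.2}$$

*Proof.* Since ${\cal G}'(L\eta)=0$ and ${\rm div}\,{\cal G}'(h)=0$,

$$64\pi G\,I_2(\widehat h)=\int_M2{\cal G}'(h)^{ab}h_{ab}-2\int_\Sigma f\,2{\cal G}'(h)_{\nu\nu}.$$

By (2.2), the first integral equals

$$\int_M(\overline{Ph})^{ab}h_{ab}-2\int_M|\Phi|^2+2\int_\Sigma a\,\Phi_\nu .$$

By (2.3), (4.1) and $u|_\Sigma=0$, we have $2{\cal G}'(h)_{\nu\nu}={\cal B}-2H\Phi_\nu$. The terms containing $\Phi_\nu$ cancel because $a=-2Hf$. Substituting $\overline{Ph}=P\psi+(1-\frac m2)(Su)g$ gives (5.1).

Now define ${\cal C}\xi=(L\xi-\frac2m g\,{\rm div}\,\xi,\ \xi_\nu)$. By Theorem 1 and (2.1), ${\cal C}$ maps the $\lambda$-eigenspace of $F$ into that of $A$, and ${\rm div}$ maps in the opposite direction. For such fields,

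$$[X,{\cal C}\xi]=-2\int_M\xi\cdot{\rm div}\,\psi+\int_\Sigma(2a+4Hf)\,\xi_\nu=-2\int_M\xi\cdot{\rm div}\,\psi .$$

This cancellation is what singles out the weight $4H$ in (4.3). Each eigenspace of $A$ is thus the orthogonal sum of its divergence-free part and the image of ${\cal C}$.

The map ${\cal C}$ is injective on each eigenspace. If ${\cal C}\xi=0$, then $\xi$ and $L\xi$ vanish on $\Sigma$. Hence $\nabla_\nu\xi=0$ there, and $\xi=0$ by unique continuation. It follows that

$${\rm Tr}\,e^{-tA}={\rm Tr}\,e^{-tA_{TT}}+{\rm Tr}\,e^{-tF}.$$

The same argument with the gradient, which is injective on Dirichlet functions, gives ${\rm Tr}\,e^{-tF}={\rm Tr}\,e^{-tF_T}+{\rm Tr}\,e^{-tS}$. These two identities prove (5.2). ∎

The rotation $u\to iu$ of Ref. [5] preserves (3.1). For $\Pi>0$ it makes (5.1) positive apart from finitely many modes. By (4.5), the total $\zeta$-function $\zeta_A+\zeta_S-2\zeta_F$ is regular at the origin. In the absence of zero modes, the one-loop prefactor has modulus

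$$\bigl|\det F_T/\det A_{TT}\bigr|^{1/2},$$

of the same form as on a closed manifold.

For example, the wall of a spherical cavity around a Euclidean Schwarzschild black hole is strictly convex. On static, spherically symmetric transverse-traceless modes, (3.1b) reduces to Eq. (25) of Ref. [13]. Theorem 2 shows that those eigenvalues belong to a self-adjoint problem which includes all other modes.

## 6. The one-loop divergence in four dimensions

Let $\Theta_0$ be the constant term in (4.5). It equals $\zeta(0)$ when there are no zero modes.

**Theorem 4.** *Let $m=4$, and let $\Sigma$ be totally umbilic with $H\neq0$. Then*

$$\Theta_0=\frac1{2880\pi^2}\int_M\bigl(212R_{abcd}R^{abcd}-2088\Lambda^2\bigr)-\frac1{2\pi^2}\int_\Sigma\Bigl(\frac{241}{2430}H^3+\frac{331}{540}\Lambda H\Bigr). \tag{6.1}$$

*On a cap of radius $r_0<\pi/2$ in the unit four-sphere,*

$$\Theta_0=-\frac{571}{90}+4\cos r_0-\frac13\cos^3r_0. \tag{6.2}$$

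*Proof.* The interior term is that of Christensen and Duff [21], since (4.8) only contributes on $\Sigma$.

For an umbilic boundary, $H$ is locally constant and $T$ has leading symbol $\frac23|k|^2-\lambda$. Its lower symbols depend polynomially on $H$ and on the jets of the metric. The boundary density is therefore a universal $O(3)$-invariant polynomial of dimension (length)$^{-3}$ in $H$, the curvature and its derivatives. The Weyl tensor is trace-free and divergence-free, so neither it nor its first derivative has a non-zero linear contraction with $g$ and $\nu$. By Weyl's theorem on invariants [17], the density is a combination of $H^3$ and $\Lambda H$. It suffices to prove (6.2), which we do by means of (5.2).

Write $g=dr^2+s^2d\Omega_3^2$, with $s=\sin r$, $z=\cos r$, and put $\vartheta=s\,d/dr$. We use the separation of variables for transverse-traceless fields on spheres [22], labelling harmonics on $S^3$ by $p=l+1$. Each mode is determined by the regular solution of

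$$\vartheta^2\Psi=\bigl(p^2-(\lambda+2+\sigma)s^2\bigr)\Psi, \tag{6.3}$$

where $\sigma=0$ for $A_{TT}$ and $\sigma=4$ for $F_T$.

For tensor modes of $\psi$ and vector modes of $\xi$, the tangential components are proportional to $\Psi$. For vector modes of $\psi$, the radial profile of $\psi_{ri}$ is $\Psi/s$. Transversality then makes $\psi_{ij}$ proportional to $(\vartheta+2z)\Psi$. For scalar modes of $\xi$, the profile of $\xi_r$ is $\Psi/s^2$, and $\xi_i$ is proportional to $(\vartheta+z)\Psi$.

For scalar modes of $\psi$, with harmonic $Y$, let $a,b,c$ now denote the orthonormal radial profiles multiplying $Y$, its gradient and its trace-free Hessian. Then $a=\Psi/s^3$, and (2.4) and (2.5) become

$$(\vartheta+4z)a=(p^2-1)b,\qquad (\vartheta+4z)b-\tfrac13a=\tfrac23(p^2-4)c.$$

The boundary condition $c=0$ is therefore $(\vartheta+z)^2\Psi=\frac13(p^2-1)\Psi$ at $r_0$.

Evaluate $s$, $z$ and $\rho=\vartheta\Psi/\Psi$ at $r_0$ from now on. The eigenvalue conditions are as follows.

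| Field and sector | Lowest label $p_0$ | Degeneracy $d(p)$ | Condition |
|---|---|---|---|
| $\psi$, tensor | 3 | $2(p^2-4)$ | $\Psi=0$ |
| $\psi$, vector | 3 | $2(p^2-1)$ | $G\equiv\rho+2z=0$ |
| $\psi$, scalar | 3 | $p^2$ | $G\equiv2z\rho+\frac23(p^2+2)-(\lambda+4)s^2=0$ |
| $\xi$, vector | 2 | $2(p^2-1)$ | $\Psi=0$ |
| $\xi$, scalar | 2 | $p^2$ | $G\equiv\rho+z=0$ |

For lower $p$, either the harmonics are absent or transversality excludes regular solutions.

We first replace every condition by $\Psi=0$. Let $\theta_p(t)$ be the resulting radial heat trace, and let $\langle\cdot\rangle$ denote the constant term as $t\to0^+$. Then

$$\langle\theta_p\rangle=-\frac p2-\frac14,\qquad \Bigl\langle\sum_{p\geq1}\theta_p\Bigr\rangle=\frac5{24}+\frac{(2+\sigma)(1-z)}4,$$

$$\Bigl\langle\sum_{p\geq1}p^2\theta_p\Bigr\rangle=\frac{696+720\sigma+180\sigma^2}{2160}\,v+\frac{696+360\sigma}{2880}\,zs^2-\frac{z^3}{180},$$

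where $v=\frac14(2-3z+z^3)$. The first formula follows from the asymptotics of the zeros of $\Psi$. The other two follow from the Dirichlet coefficients of Branson and Gilkey [23], for $-\nabla^2-2-\sigma$ on the two-dimensional cap and for $-\nabla^2-\sigma$ on the four-dimensional cap. Consequently

$$\Bigl\langle\sum_{p\geq3}(5p^2-10)\theta_p\Bigr\rangle_{\sigma=0}=\frac{89}{36}+5z-\frac56z^3,\qquad \Bigl\langle\sum_{p\geq2}(3p^2-2)\theta_p\Bigr\rangle_{\sigma=4}=\frac{109}{60}-\frac32z. \tag{6.4}$$

Restoring a condition $G=0$ adds to the constant term the amount

$$\delta=-\frac e2\Bigl[\frac12d(0)+\sum_{1\leq p<p_0}d(p)\Bigr]-\frac12\,{\cal R}. \tag{6.5}$$

Here $e=2$ for the scalar sector of $\psi$ and $e=1$ otherwise, and ${\cal R}$ is the coefficient of $1/p$ in the large-$p$ expansion of $d(p)\log G|_{\lambda=0}$. This is a version of the formula of Barvinsky, Kamenshchik and Karmazin [24], and it can be proved as follows.

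Put $\tau=-\lambda$. The functions $\Psi$ and $\Psi G$ are entire of order $\frac12$ in $\tau$. Their zeros are real and simple, since $\rho$, and hence $G$, is a Herglotz function of $\tau$. By Hadamard's theorem, the difference of the radial resolvent traces is $\partial_\tau\log G$. Thus $\delta$ is the coefficient of $\partial_\tau^N\log\tau$ in the large-$\tau$ expansion of

$$\sum_{p\geq p_0}d(p)\,\partial_\tau^N\log G,$$

for $N$ sufficiently large.

The function $\rho/s$ is the Dirichlet-to-Neumann symbol of the two-dimensional cap. Hence $\rho$ has a uniform expansion for $p^2+\tau\to\infty$, in terms homogeneous in $(p,\sqrt\tau)$ and even in $p$, starting with $(p^2+s^2\tau)^{1/2}$. It follows that $G$ is an elliptic symbol of degree $e$.

By evenness and Poisson summation, the sum equals the integral over $p>0$, minus half the term $p=0$, minus the terms $1\leq p<p_0$, up to $O(\tau^{-\infty})$. At fixed $p$ we have $\log G\sim\frac e2\log\tau$, which gives the bracket in (6.5). In the integral, only the part $\varphi(p,\tau)$ of $d\log G$ which is homogeneous of degree $-1$ contributes at order $\tau^{-N}$. Euler's identity $2\tau\partial_\tau\varphi=-\partial_p(p\varphi)$ gives

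$$\int_0^\infty\partial_\tau\varphi\,dp=-\frac{\varphi(1,0)}{2\tau}=-\frac{\cal R}{2\tau},$$

which proves (6.5).

At $\lambda=0$, the regular solutions of (6.3) are $\tan^p(r/2)\,Q_1$ for $\sigma=0$ and $\tan^p(r/2)\,Q_2$ for $\sigma=4$, where

$$Q_1=p+z,\qquad Q_2=p^2+3zp+3z^2-1.$$

Put also $Q_3=p^3+4zp^2+(9z^2-4)p+9z^3-7z$. The three functions $G$, in the order of the table, are then $Q_2/Q_1$, $\frac23Q_3/Q_1$ and $Q_3/Q_2$. The coefficients of $(p^{-1},p^{-3})$ in $\log Q_1,\log Q_2,\log Q_3$ are

$$\bigl(z,\ \tfrac13z^3\bigr),\qquad(3z,\ 3z),\qquad\bigl(4z,\ 9z-\tfrac{17}3z^3\bigr).$$

The three corrections (6.5) are therefore

$$-\tfrac52-z+\tfrac13z^3,\qquad-5-\tfrac92z+3z^3,\qquad-\tfrac12-3z+\tfrac{17}6z^3 .$$

Adding them to (6.4), we find

$$\langle{\rm Tr}\,e^{-tA_{TT}}\rangle=-\frac{181}{36}-\frac z2+\frac52z^3,\qquad \langle{\rm Tr}\,e^{-tF_T}\rangle=\frac{79}{60}-\frac92z+\frac{17}6z^3 .$$

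Their difference is (6.2).

On the cap, the interior term of (6.1) is $-\frac{571}{45}v$. Subtracting it from (6.2) leaves

$$-\frac{241}{90}z^3-\frac{331}{60}zs^2 .$$

Since $H=3z/s$, $\Lambda=3$ and ${\rm Vol}(\Sigma)=2\pi^2s^3$, this fixes both boundary coefficients. ∎

The last step contains a check. The mode sum produces the constant $-571/90$ independently, and this is exactly the value required by the interior coefficient of Ref. [21].

On the flat unit ball the table holds with $s=z=1$, with $\lambda+4$ replaced by $\lambda$, and with $\Psi=J_p(\sqrt\lambda\,r)$. For $\lambda\leq0$ the regular solution has no zero in $(0,1]$ and $\rho\geq p$. There are thus no zero or negative modes, and (6.1) gives

$$\zeta(0)=-\frac{241}{90}. \tag{6.6}$$

The value of Ref. [6] is therefore the constant term in the heat trace of a gauge-invariant, strongly elliptic and self-adjoint problem. There is no conflict with Ref. [7], which concerns the different, non-elliptic operator defined by (1.1).

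## 7. Concluding remarks and open problems

For a positive Brown–York tensor, none of the three alternatives of Ref. [3] is needed. A fixed boundary metric is compatible with locality, gauge invariance, strong ellipticity and self-adjointness, provided that the position of the boundary is treated as a gauge variable. Three problems remain.

(i) If $\Pi$ is negative-definite, strong ellipticity and the expansion (4.5) survive, but (4.3) is indefinite and we make no claim that the spectrum is real. If $\Pi$ is indefinite, Theorem 1 shows that the present scheme fails.

(ii) We have not evaluated $\Theta_0$ for non-umbilic boundaries. Equation (4.8) gives an algorithm, and (4.6) shows that non-polynomial dependence on the extrinsic curvature is to be expected.

(iii) Our analysis is confined to one loop. Higher orders require a non-linear form of (3.1) and of the boundary term in (4.3).
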